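\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\KTZero}{$\text{KT}_0$}
\newcommand{\KTOne}{$\text{KT}_1$}

\title{A Simple Danner Construction for Time-Message Trade-Offs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of the danner theorem of Gmyr and Pandurangan (DISC 2018), which underlies their time-message trade-offs in the \KTOne{} CONGEST model.
The theorem concerns a network with $n$ nodes, $m$ edges, and diameter $D$.
It states that for any $\delta \in [0,1]$, with high probability, the network can compute a spanning subgraph of diameter $D + \tilde{O}(n^{1-\delta})$ in $\tilde{O}(n^{1-\delta})$ rounds, where both the number of edges kept and the number of messages sent are $\tilde{O}(\min\{m, n^{1+\delta}\})$.

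Our proof needs no dominating set of sampled centers, no Chernoff bound, no leader election algorithm, and no reliable subroutine for finding outgoing edges.
It rests on two elementary facts, both proved here: the degrees along a shortest path sum to at most $3n$, and pairwise independent sampling at the right rate selects exactly one element with constant probability.
The time, message, and size bounds hold in every execution, and with high probability no distance grows by more than $6n^{1-\delta}$.
\end{abstract}

\section{Introduction} \label{sec:intro}

This paper is concerned with how much \emph{time} a distributed algorithm has to give up in order to save \emph{messages}.
Flooding, for example, broadcasts in the optimal $O(D)$ rounds, but it uses all $m$ edges of the network.
Whether one can do with fewer messages depends on what the nodes know initially.

In the \textbf{\KTZero{}} model, where nodes do not know their neighbors, broadcast and leader election need $\Omega(m)$ messages~\cite{KPPRT15}.
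In the \textbf{\KTOne{}} model, where the identifiers of the neighbors are known, King, Kutten, and Thorup~\cite{KKT15} build a spanning tree with $\tilde{O}(n)$ messages, at the price of $\tilde{O}(n)$ rounds.\footnote{$\tilde{O}$ suppresses factors polylogarithmic in $n$. An event holds with high probability (w.h.p.) if it fails with probability at most $n^{-c}$, where $c \ge 1$ is a constant of our choice.}
Gmyr and Pandurangan~\cite{GP18} interpolated between this algorithm and flooding.
Their main theorem constructs a \emph{danner}, a sparse spanning subgraph whose diameter is not much larger than $D$.
From it they derive trade-offs for broadcast, leader election, minimum spanning tree (MST), and other problems.
\emph{Our aim is to prove this theorem from first principles, with as little machinery as possible.}

\subsection{Our Contributions and Comparison with Related Work} \label{sec:results}

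We prove the following (Theorem~\ref{thm:main}).
\emph{For any $\delta \in [0,1]$, a spanning subgraph $H$ of the network $G$ with $\tilde{O}(\min\{m,n^{1+\delta}\})$ edges can be computed in $\tilde{O}(n^{1-\delta})$ rounds with $\tilde{O}(\min\{m,n^{1+\delta}\})$ messages, such that w.h.p.\ $d_H(u,v) \le d_G(u,v) + 6n^{1-\delta}$ for all nodes $u,v$.}

The closest earlier work is~\cite{GP18} and the independent paper of Ghaffari and Kuhn~\cite{GK18}.
We retain their outline: keep all edges of the low-degree nodes, and connect the high-degree nodes by Bor\r{u}vka-style merging with graph sketches.
We remove four parts of the proof in~\cite{GP18}.
\begin{enumerate}
  \item \textbf{Centers.}
  That proof bounds diameters by sampling centers, showing that they are few and dominate the high-degree nodes, and comparing diameter with domination number.
  We count degrees instead, which gives a bound that holds with certainty.
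  \item \textbf{Leader Election.}
  There, each component runs the algorithm of Kutten et al.~\cite{KPPRT15} before each merge.
  Here, nodes become roots by tossing coins, and a component may have no root or many.
  \item \textbf{Reliable Edge Search.}
  There, the procedure FindAny of~\cite{KKT15} returns an outgoing edge w.h.p.
  Here, a root computes a single XOR, and nobody tests whether the result leaves the component.
  \item \textbf{Rerouting of Paths.}
  There, the stretch is bounded by shortcutting a path in one component after another and summing the component diameters.
  Here, the lemma that bounds the diameter of a component also bounds the stretch.
\end{enumerate}
The resulting proof invokes no external theorem.
It also gives an additive error without logarithmic factors, and resource bounds that hold in every execution.
We do not optimize the remaining logarithmic factors.
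In particular, our size bound has a term $O(n \log^3 n)$ where the analysis in~\cite{GP18} gives $O(n \log n)$.

\subsection{High-Level Overview of Approach} \label{sec:overview}

\textbf{Backbone.}
Every node keeps $k \approx n^\delta$ arbitrary incident edges, or all of them if it has fewer.
The edges chosen by nodes of degree at least $k$ form the \emph{backbone}.
In any graph that contains the backbone, a shortest path visits at most $3n/k$ such nodes, so it uses at most $6n/k$ backbone edges.
It therefore suffices to enlarge the backbone until it connects the endpoints of every edge that was not kept.

\medskip\noindent
\textbf{Merging by Blind Trials.}
The bound $6n/k$ survives no matter which of these edges we add, so a wrong guess does no harm.
A component makes progress if it has exactly one root and the hash function of this root samples exactly one outgoing edge.
Both are instances of isolating one element of a set of unknown size, so we just try all pairs of sampling rates.
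The components need no identifiers, and they never learn which trials succeeded.

\subsection{Other Related Work} \label{sec:related}

The individual tools that we use are known; our contribution is the way of combining them.
The degree count along a shortest path appears in Feige et al.~\cite{FPRU90}, and~\cite{GP18} applies the observation behind it to dominating sets.
Keeping a fixed number of arbitrary edges per node is a standard first step for additive spanners (see, e.g.,~\cite{Knudsen14}).
Recovering an outgoing edge by sampling and cancellation is due to Ahn et al.~\cite{AGM12} and Kapron et al.~\cite{KKM13}.
Our version of it is the core of FindAny~\cite{KKT15}, which also uses pairwise independent hashing.
Lemma~\ref{lem:isolation} is the standard isolation argument in the style of Valiant and Vazirani~\cite{VV86}.
Trying geometrically decreasing rates to single out one node is familiar from radio networks~\cite{BGI92}.

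The later constructions known to us still rely on sampled centers.
They include those of Ji and Pemmaraju~\cite{JP24} in the $\text{KT}_2$ model and of Dufoulon et al.~\cite{DMP26} in the gossip model.
Izumi et al.~\cite{IKM26} combine sampled centers with low-diameter decompositions, and improve the \KTOne{} trade-off by allowing multiplicative stretch.
We do not reprove these extensions.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and Definitions}

The network is a connected simple graph $G=(V,E)$ with $n \ge 2$ nodes, $m$ edges, and diameter $D$.
We write $d_G$ for hop distance and $\log$ for the binary logarithm.
A spanning subgraph $H$ of $G$ is an \emph{additive $\beta$-danner} if $\diam(H) \le D + \beta$.
This holds in particular if $d_H(u,v) \le d_G(u,v) + \beta$ for all $u,v \in V$.
We identify a connected component with its node set.
An edge \emph{leaves} a node set if exactly one of its endpoints lies in the set.

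\subsection{Model}

We use the synchronous \KTOne{} CONGEST model, as in~\cite{GP18}.
All nodes start together, and in each round a node may send $O(\log n)$ bits to each neighbor.
Nodes have private coins and distinct identifiers from a fixed range of size polynomial in $n$.
Initially a node knows $n$, its own identifier, and those of its neighbors.
A subgraph has been computed once every node knows which of its edges belong to it.

\subsection{Underlying Tools} \label{sec:tools}

Write each identifier with $\ell/2$ bits, where $\ell = O(\log n)$.
Then $n, m \le 2^{\ell-1}$.
We identify an edge with the $\ell$-bit string formed by the identifiers of its endpoints in increasing order; both endpoints know this string.
We regard $\ell$-bit strings as elements of the field $\F$ of order $2^\ell$, in a fixed representation in which addition is bitwise XOR.

For $1 \le j \le \ell$, a pair $(a,b) \in \F^2$ \emph{$j$-samples} an edge $e$ if $ae+b$ begins with $j$ zeros.
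For $e \ne e'$, the map $(a,b) \mapsto (ae+b, ae'+b)$ is a bijection of $\F^2$.
Hence a uniformly random pair $j$-samples each edge with probability $2^{-j}$, and these events are pairwise independent.

For an integer $1 \le s \le 2^{\ell-1}$, let $\lambda(s) = \lceil \log s \rceil + 1 \in \{1,\dots,\ell\}$.

\begin{lemma} \label{lem:isolation}
Among $s$ pairwise independent events, each of probability $q = 2^{-\lambda(s)}$, exactly one occurs with probability at least $3/16$.
\end{lemma}
\begin{proof}
By the union bound, a given event is the only one to occur with probability at least $q - (s-1)q^2$.
Summing over the $s$ events gives at least $sq(1-sq)$, which is at least $3/16$ because $1/4 < sq \le 1/2$.
\end{proof}

\section{Distributed Danner Construction} \label{sec:construction}

Fix $\delta \in [0,1]$ and a constant $c \ge 1$, and let
\[
  k = \lceil n^\delta \rceil, \qquad T = \lfloor 6n/k \rfloor, \qquad R = \lceil 60(c+1)\ln n \rceil .
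\]
A node has \emph{high degree} if its degree in $G$ is at least $k$.
The construction is given in Algorithm~\ref{alg:danner}.
Every step lasts a fixed number of rounds, so the nodes stay synchronized.
Every node knows its edges in $U$, since these are the ones that carried no message in Step~\ref{stp:mark}.
The messages of Steps~\ref{stp:mark} and~\ref{stp:add} ensure that it also knows its edges in $B$.

\begin{algorithm}[ht]
\caption{Danner Construction by Blind Trials}
\label{alg:danner}
\begin{enumerate}
  \item \label{stp:mark}
  Each node $v$ \emph{marks} $\min\{\deg(v),k\}$ arbitrary incident edges by sending over each of them a bit that says whether $v$ has high degree.
  Let $U$ be the set of edges marked by neither endpoint; this set never changes.
  Initialize the \emph{backbone} $B$ to the set of edges marked by a high-degree node.

  \item \label{stp:loop}
  Perform $R$ iterations.
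  In each iteration, run the following \emph{trial} once for every $(i,j) \in \{1,\dots,\ell\}^2$, in lexicographic order and with fresh coins.
  \begin{enumerate}
    \item \label{stp:flood}
    ($T$ rounds.)
    Each node independently becomes a \emph{root} with probability $2^{-i}$.
    Each root draws a uniformly random pair $(a,b) \in \F^2$ and floods it along $B$.
    A non-root adopts the first pair it receives (breaking ties arbitrarily), takes the sender as its parent, and forwards this pair once.
    All other received pairs are ignored.
    This yields node-disjoint trees of depth at most $T$.

    \item \label{stp:sum}
    ($T$ rounds.)
    Each tree node adds up, in $\F$, its incident edges in $U$ that its pair $j$-samples.
    A convergecast in each tree delivers the total $x$ of these sums to the root.

    \item \label{stp:add}
    ($T+1$ rounds.)
    Each root sends its total $x$ down its tree.
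    In the last round, a tree node for which $x$ is an incident edge in $U$ adds $x$ to $B$ and informs the other endpoint.
  \end{enumerate}

  \item Output $H = (V, (E \setminus U) \cup B)$.
\end{enumerate}
\end{algorithm}

A node of degree less than $k$ marks all its edges, so both endpoints of an edge in $U$ have high degree.
Step~\ref{stp:loop} adds only edges of $U$ to $B$.
Thus, whatever the outcome of the coin tosses, the following holds at all times after Step~\ref{stp:mark}:
\begin{quote}
$(*)$ \ Every edge of $B$ has a high-degree endpoint, and every high-degree node has at least $k$ incident edges in $B$.
\end{quote}
We first turn this invariant into a bound on distances.

\begin{lemma} \label{lem:path}
At any time after Step~\ref{stp:mark} and for any $A \subseteq E$, every shortest path in the graph $F = (V, B \cup A)$ has at most $|A| + T$ edges.
\end{lemma}
\begin{proof}
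Let $Q$ be a shortest path in $F$.
Any two $F$-neighbors of a node are at distance at most $2$ in $F$, so each node has at most three $F$-neighbors on $Q$.
Hence $\sum_{v \in V(Q)} \deg_F(v) \le 3n$, and by $(*)$ there are at most $3n/k$ high-degree nodes on $Q$.
Each of them lies on at most two edges of $Q$, so by $(*)$ at most $\lfloor 6n/k \rfloor = T$ edges of $Q$ belong to $B$.
The remaining edges belong to $A$.
\end{proof}

From now on, a \emph{component} is a connected component of $(V,B)$.
Lemma~\ref{lem:path} with $A = \emptyset$ shows that every component has diameter at most $T$.
Call a component \emph{open} if some edge of $U$ leaves it.
We show next that the trials eliminate all open components.

\begin{lemma} \label{lem:merge}
With probability at least $1 - n^{-c}$, no component is open when Algorithm~\ref{alg:danner} ends.
\end{lemma}
\begin{proof}
Condition on the execution up to the start of an iteration.
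Let $K$ be an open component, and let $s \ge 1$ be the number of edges of $U$ that leave it.
We claim that $K$ merges with another component during this iteration with probability at least $1/30$.

Consider the trial $(i,j) = (\lambda(|K|), \lambda(s))$, and condition also on all trials before it.
If $K$ has merged already, we are done.
Otherwise we apply Lemma~\ref{lem:isolation} twice.
With probability at least $(3/16)^2 > 1/30$, there is exactly one root in $K$, and its pair $j$-samples exactly one edge $e$ among the $s$ edges of $U$ leaving $K$.
In this case the tree of the root spans $K$, because $K$ has diameter at most $T$.
In Step~\ref{stp:sum}, every sampled edge of $U$ with both endpoints in $K$ is counted twice and cancels.
So $x = e$, and Step~\ref{stp:add} adds $e$ to $B$.
This proves the claim.

Suppose that $X$ components are open at the start of the iteration, and that $Y$ of them merge during it.
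A component that is not open never merges, since only edges of $U$ are added.
So each open component at the end of the iteration is either one of the $X-Y$ that did not merge or a union of at least two of the other $Y$.
Their number is at most $X - Y/2$, which has expectation at most $(1 - 1/60)X$ by the claim.
After $R$ iterations, the expected number of open components is therefore at most $n(1-1/60)^R \le n^{-c}$.
Markov's inequality completes the proof.
\end{proof}

A second use of Lemma~\ref{lem:path} gives the stretch.

\begin{lemma} \label{lem:stretch}
If no component is open at the end, then $d_H(u,v) \le d_G(u,v) + T$ for all $u,v \in V$.
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $u$ to $v$ in $G$, and let $A = E(P) \setminus U$.
Every other edge of $P$ lies in $U$, so its endpoints are in the same component.
Hence $u$ and $v$ are connected in $(V, B \cup A)$, which is a subgraph of $H$.
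By Lemma~\ref{lem:path}, their distance in this subgraph is at most $|A| + T \le d_G(u,v) + T$.
\end{proof}

It remains to count rounds, edges, and messages.

\begin{lemma} \label{lem:cost}
Every execution of Algorithm~\ref{alg:danner} takes $O(n^{1-\delta} \log^3 n)$ rounds, sends $O(|E(H)| \log^3 n)$ messages, and has $|E(H)| = O(\min\{m,\, n^{1+\delta} + n \log^3 n\})$.
\end{lemma}
\begin{proof}
Step~\ref{stp:mark} takes one round, and there are $R\ell^2 = O(\log^3 n)$ trials of $3T+1$ rounds each.
At most $nk$ edges are marked, and a trial adds at most one edge per root.
Thus $|E(H)| \le \min\{m,\, nk + nR\ell^2\}$.
All messages have $O(\ell)$ bits and travel along edges of $H$.
Each such edge carries $O(1)$ messages in Step~\ref{stp:mark} and $O(1)$ messages in each trial.
\end{proof}

Since $T \le 6n^{1-\delta}$, Lemmas~\ref{lem:merge}, \ref{lem:stretch}, and~\ref{lem:cost} together prove the danner theorem.

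\begin{theorem} \label{thm:main}
Let $G$ be connected and let $\delta \in [0,1]$.
Algorithm~\ref{alg:danner} always runs in $\tilde{O}(n^{1-\delta})$ rounds, sends $\tilde{O}(\min\{m,n^{1+\delta}\})$ messages, and outputs a spanning subgraph $H$ with $\tilde{O}(\min\{m,n^{1+\delta}\})$ edges.
With probability at least $1 - n^{-c}$,
\[
  d_H(u,v) \le d_G(u,v) + 6n^{1-\delta} \qquad \text{for all } u,v \in V,
\]
and in particular $H$ is an additive $6n^{1-\delta}$-danner of $G$.
\end{theorem}

\section{Applications} \label{sec:app}

The reductions in~\cite[Section~4]{GP18} use only the size, the diameter, and the construction cost of the danner, so Algorithm~\ref{alg:danner} can be substituted in all of them.
We recall the most direct ones.
To broadcast, flood $H$.
To elect a leader, run on $H$ the algorithm of~\cite[Corollary~4.2]{KPPRT15}, which w.h.p.\ elects a leader in any connected graph $H$ in $O(\diam(H))$ rounds with $\tilde{O}(|E(H)|)$ messages.
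A breadth-first search of $H$ from the leader then gives a spanning tree.

\begin{corollary}[\cite{GP18}]
For every $\delta \in [0,1]$, broadcast, leader election, and spanning tree construction take $\tilde{O}(D + n^{1-\delta})$ rounds and $\tilde{O}(\min\{m,n^{1+\delta}\})$ messages, w.h.p.
\end{corollary}

For $\delta \le 1/2$, Gmyr and Pandurangan derive the same bounds for MST, $O(\log n)$-approximate minimum cut, and several verification problems.
We leave those reductions unchanged.

\section{Conclusion} \label{sec:conc}

The danner theorem follows from one degree count and one isolation lemma, each used twice.
The degree count bounds the time for a trial and the stretch, and the isolation lemma supplies the root and the outgoing edge.
Two questions seem natural.
First, can the improved trade-off of Izumi et al.~\cite{IKM26} be proved in a similarly direct way?
Second, randomness enters our construction only through Lemma~\ref{lem:isolation}.
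Can its two uses be replaced by deterministic procedures of comparable cost?
This would give the deterministic danner construction asked for in~\cite{GP18}.

\end{document}
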